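\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{cleveref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{prob*}{Problem}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}{\overline}
\newcommand{\se}{\subseteq}
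\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Ulam's problem in infinite dimensions]%
{Unitary groups in the symmetric group: \\
Ulam's problem in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering Ulam, Monod and Thom showed that every finite-dimensional Lie group acts faithfully on a countable set. We settle the same question for the unitary group of every unital C*-algebra. In the separable case, such an action exists exactly when the algebra is residually finite-dimensional. This comes from a congruence subgroup theorem for subgroups of countable index.

We also settle the question for all connected groups locally isomorphic to a semi-simple current group. In infinite dimensions, a double cover can destroy countable representability.
\end{abstract}
\maketitle

\section{Introduction}

As in~\cite{Mon22}, we say that a group is \textbf{countably representable} when it has a faithful action on some countable set. No continuity is required.

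Ulam~\cite{Ula60} asked whether all Lie groups have this property. Linear groups were handled by Thomas~\cite{Tho99}, Kallman~\cite{Kal00} and Ershov--Churkin~\cite{EC04}, and nilpotent groups by Monod~\cite{Mon22}. Conversano and Monod~\cite{CM24} treated solvable groups and reduced the problem to simple groups with finite center. Monod and Thom~\cite{MT26} have now completed the solution, and with it the case of all second countable locally compact groups.

These articles also point to the wider question of which Polish groups are countably representable. Counter-examples have come from automatic continuity: they include homeomorphism groups~\cite{RS07} and the unitary group of Hilbert space~\cite{Tsa13}. We look for exact criteria in the class closest to Ulam's.

\begin{prob*}
Which Banach--Lie groups are countably representable?
\end{prob*}

For a connected separable group, it suffices by~\cite{MT26} that the continuous homomorphisms to finite-dimensional Lie groups separate points. We prove converses for two principal families of Banach--Lie groups: unitary groups and current groups. Recall that a C*-algebra is \textbf{residually finite-dimensional} if its finite-dimensional $*$-representations separate points.

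\begin{thm}\label{thm:rfd}
The unitary group of a separable unital C*-algebra $A$ is countably representable if and only if $A$ is residually finite-dimensional. The same holds for the group of invertible elements.
\end{thm}

Thus the unitary group of the full C*-algebra of the free group $F_2$ is countably representable, by Choi's theorem~\cite{Cho80}. This fails for $\SL_3(\ZZ)$ by~\cite{Bek99}. For $F_2\times F_2$, the question is equivalent to Connes's embedding problem (see~\cite{Kir93,Oza04}), so the answer is negative by~\cite{JNVWY}. A criterion for non-separable algebras is given in \Cref{thm:general}.

\medskip

Our main result describes the individual subgroups of countable index. If $J$ is a self-adjoint subalgebra of $A$, closed or not, let $\U_0(J)$ be the group generated by the unitaries $\exp(ix)$ with $x=x^*\in J$. In particular, $\U_0(A)$ is the neutral component of the unitary group. When $J$ is an ideal, we regard $[\U_0(A),\U_0(J)]$ as the \textbf{elementary congruence subgroup} of level $J$.

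\begin{thm}\label{thm:csp}
Let $A$ be any unital C*-algebra. Every subgroup of countable index in $\U_0(A)$ contains $[\U_0(A),\U_0(J)]$ for some self-adjoint two-sided ideal $J$ whose closure has finite codimension in $A$.
\end{thm}

The commutator is needed because abelian groups have many subgroups of countable index, and the finite codimension is needed because of Thomas's theorem. Moreover, $J$ cannot always be chosen closed:

\begin{exam}
Let $c$ be the algebra of convergent complex sequences and $A=M_2(c)$. Fix a free ultrafilter. The sequences vanishing on one of its members form a prime ideal of $c$, and the quotient domain embeds into $\CC$ as a ring. We obtain a homomorphism $\varphi\colon\U_0(A)\to\GL_2(\CC)$ which ignores any finite set of coordinates.

Let $g$ be the commutator of the constant flip matrix with the sequence $\mathrm{diag}(e^{i/n},1)$. Since $\varphi(g)\neq1$, Thomas's theorem provides a subgroup $H\supseteq\ker\varphi$ of countable index with $g\notin H$. If $J$ is closed of finite codimension, then $[\U_0(A),\U_0(J)]$ contains an element that differs from $g$ in only finitely many coordinates. It is therefore not contained in $H$.
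\end{exam}

The next statement applies in particular to all simple unital C*-algebras of infinite dimension.

\begin{cor}\label{cor:trace}
Let $A$ be a unital C*-algebra.
\begin{enumerate}[(i)]
\item If $A$ has no non-zero finite-dimensional representation, then every action of $\U_0(A)$ on a countable set factors through the abelianisation.
\item If $A$ has no tracial state, then every such action is trivial. The converse holds when $A$ is separable.
\end{enumerate}
\end{cor}

The hard part of Ulam's problem was the passage from a linear group to its covers. In infinite dimensions this is a real obstruction, and we can locate it exactly for current groups.

\begin{thm}\label{thm:current}
Let $X$ be a compact metrisable space and $\fl$ a finite-dimensional semi-simple real Lie algebra. A connected Banach--Lie group with Lie algebra $C(X,\fl)$ is countably representable if and only if its continuous homomorphisms to finite-dimensional Lie groups separate points.
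\end{thm}

\begin{cor}\label{cor:cover}
The connected Banach--Lie group $C(\mathbf S^2,\SU_2)$ is countably representable, but its connected double cover is not.
\end{cor}

\noindent
(McKenzie~\cite{McK71} showed that central extensions can destroy countable representability. His example embeds in no separable Hausdorff group~\cite[Theorem~6]{Mon22}, whereas the one above is Polish.)

\medskip

Let us indicate the closest earlier work. Dowerk--Thom~\cite{DT19} and Chand--Robert~\cite{CR23} proved automatic continuity for certain groups of unitaries when the target is separable and has a bi-invariant metric. The infinite symmetric group has no compatible metric of this kind. Normal subgroups of $\U_0(A)$ are studied in~\cite{Rob19,CR23}. The shape of \Cref{thm:csp} is modelled on the theorems of Bade--Curtis~\cite{BC60} and Sinclair~\cite{Sin74} on discontinuous homomorphisms of \emph{algebras}. Our diagonal argument descends from those of Dudley~\cite{Dud61}, Chase~\cite{Cha62}, Dixon--Neumann--Thomas~\cite{DNT86} and Rosendal--Solecki~\cite{RS07}.

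\section{Preliminaries}\label{sec:prelim}

Countable representability amounts to the existence of countably many subgroups of countable index with trivial intersection. It passes to subgroups and to countable products. It holds for $\GL_m(\CC)$ by~\cite[\S2]{Tho99}, and for every abelian group of cardinality at most $\mathfrak c=2^{\aleph_0}$ by a theorem of de~Bruijn, see~\cite[Proposition~3]{Mon22}. The theorem of~\cite{MT26} will only be used for the ``if'' part of \Cref{thm:current}.

We write $[g,h]=ghg\inv h\inv$ in groups. The \textbf{core} of a subgroup is the intersection of its conjugates.

\medskip

Let $G$ be a real Banach--Lie group and $\fa$ a closed subalgebra of its Lie algebra. The subgroup $G_\fa$ generated by $\exp\fa$ is a connected Banach--Lie group with Lie algebra $\fa$, for a possibly finer topology than the induced one, see~\cite[\S IV.4]{Nee06}. We always endow it with this topology.

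\begin{lem}\label{lem:dense}
Let $H<G$ have countable index. For each $x$ in the Lie algebra, the set of $t\in\RR$ with $\exp(tx)\in H$ is dense. Consequently, $H\cap G_\fa$ is dense in $G_\fa$.
\end{lem}

\begin{proof}
This set is a subgroup of countable index in $\RR$, hence not discrete. Every element of $G_\fa$ is a finite product of exponentials, and we can approximate each factor.
\end{proof}

The inverse function theorem will often be used as follows. Suppose that a subgroup of a connected Banach--Lie group contains the image of a smooth map $\Phi$, defined near $0$ in a Banach space, with $\Phi(0)=1$. If $d\Phi(0)$ has a bounded linear right inverse, then the subgroup is open and hence is the whole group.

\section{A chain condition on orbits}

In this section, a Banach--Lie group $G$ acts on a countable set $\Omega$. We fix $\omega\in\Omega$ and denote its stabiliser by $H$. The main tool of the article is the following.

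\begin{prop}\label{prop:chain}
Every non-empty family $\mathscr F$ of closed Lie subalgebras has a member $\fa$ such that $G_\fb\,\omega=G_\fa\,\omega$ for all $\fb\in\mathscr F$ with $\fb\se\fa$.
\end{prop}

We say that such an $\fa$ has \textbf{minimal orbit} in $\mathscr F$.

\begin{proof}
Otherwise there is a decreasing sequence $(\fa_n)$ for which the groups $G_n=G_{\fa_n}$ satisfy $G_{n+1}\omega\neq G_n\omega$ for all $n$.

We claim that for all $n$, all $\eta\in\Omega$ and all $\epsilon>0$ there is $x\in\fa_n$ with $\|x\|<\epsilon$ and $\exp(-x)\eta\notin G_{n+1}\omega$. Suppose not. By \Cref{lem:dense}, every element of $G_n$ has the form $\exp(-x)h$ with $x\in\fa_n$, $\|x\|<\epsilon$ and $h\eta=\eta$. Hence $G_n\eta\se G_{n+1}\omega$. In particular $\eta$ lies in $G_n\omega$, and so $G_n\omega=G_n\eta\se G_{n+1}\omega$, a contradiction.

Choose $r>0$ such that the Baker--Campbell--Hausdorff product $x*y$ is defined and satisfies $\|x*y-x\|\leq2\|y\|$ whenever $\|x\|,\|y\|\leq r$. Enumerate $\Omega$ as $\eta_1,\eta_2,\ldots$ Using the claim, choose inductively $g_n=\exp x_n$ with $x_n\in\fa_n$ and $\|x_n\|<2^{-n-1}r$ such that
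\[
(g_1\cdots g_n)\inv\eta_n\notin G_{n+1}\omega.
\]
For each $m$, the products $x_m*\cdots*x_n$ form a Cauchy sequence in $\fa_m$. Let $\xi_m\in\fa_m$ be the limit. Then $g=\exp\xi_1$ equals $g_1\cdots g_n\exp\xi_{n+1}$ for every $n$. It follows that $g\omega\neq\eta_n$ for every $n$, which is absurd.
\end{proof}

Equality of orbits will be exploited through the next observation.

\begin{lem}\label{lem:conj}
Suppose that $G_\fb\,\omega=G_\fa\,\omega$ and that $\sigma\in H$ centralises $G_\fb$. Then $g\sigma g\inv\in H$ for all $g\in G_\fa$.
\end{lem}

\begin{proof}
The element $\sigma$ fixes every point of $G_\fb\,\omega$, in particular $g\inv\omega$.
\end{proof}

This already shows that the results of~\cite{Mon22,CM24} on nilpotent and solvable groups do not survive in infinite dimensions.

\begin{exam}
Let $G$ be the Heisenberg group with Lie algebra $\ell^2\oplus\ell^2\oplus\RR$, where the standard basis vectors satisfy $[P_n,Q_n]=1\in\RR$. Let $\fa_n$ be the closed span of the center and of all $P_m,Q_m$ with $m\geq n$. For some $n$, the subalgebras $\fa_n$ and $\fa_{n+1}$ give the same orbit. Choose $\theta\neq0$ with $\sigma=\exp(\theta P_n)\in H$. By \Cref{lem:conj}, $H$ contains $[\exp(tQ_n),\sigma]$ for all $t$. Thus the center acts trivially on every countable $G$-set.
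\end{exam}

\section{Congruence subgroups}

We now prove \Cref{thm:csp}. Let $A$ be a unital C*-algebra and $G=\U_0(A)$. If $B$ is a closed self-adjoint subalgebra, then $\U_0(B)=G_{\fu(B)}$, where $\fu(B)$ is the Lie algebra of skew-adjoint elements of $B$.

Since $A$ might have no non-trivial projections, we work with \textbf{cut-offs}, meaning elements $b$ with $0\leq b\leq1$. Two cut-offs are \textbf{orthogonal} if their product is zero. For $j\geq1$, fix a continuous function $f_j\colon[0,1]\to[0,1]$ equal to $0$ on $[0,2^{-j-1}]$ and to $1$ on $[2^{-j},1]$. Then $f_{j+1}f_j=f_j$, and $by=y$ implies $f_j(b)y=y$. We set
\[
A[b]=\{x\in A: bx=x=xb\},\qquad E[b]=\{z\in A: bz=0,\ zb=z\}.
\]
For a projection, these are a diagonal and an off-diagonal block. In general $A[b]$ is a closed self-adjoint subalgebra with $A[b]\,A\,A[b]\se A[b]$. Finally, we write $\rho(z)=\exp(z-z^*)\in G$.

The theorem will follow from two propositions. The first produces small pieces of a congruence subgroup, and the second assembles them.

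\begin{prop}\label{prop:local}
Let $H<G$ have countable index and core $N$. Given a sequence $(q_m)$ of pairwise orthogonal cut-offs, there is $n$ such that $N$ contains $\big[G,\U_0(A[f_3(q_n)])\big]$.
\end{prop}

\begin{prop}\label{prop:ideal}
Let $Z$ be a normal subgroup of $G$. Let $\mathscr B$ be the set of cut-offs $b$ with $\U_0(\ol{bAb})\se Z$, and put
\[
Y=\{y\in A: by=y\ \text{for some}\ b\in\mathscr B\}.
\]
Then the linear span $J$ of $Y$ is a self-adjoint two-sided ideal, and $\U_0(J)\se Z$.
\end{prop}

Both rely on the following substitute for a block decomposition.

\begin{lem}\label{lem:factor}
There is a universal constant $\delta>0$ with the following property. For every cut-off $b$, every $\alpha\in A$ with $\|\alpha-1\|<\delta$ can be written
\[
\alpha=\rho(z)\exp(k)\exp(t),
\]
where $z\in E[f_2(b)]$, $k\in f_3(b)Af_3(b)$, and $ty=0$ for all $y$ with $by=y$. If $\alpha$ is unitary, then $k$ and $t$ can be chosen skew-adjoint.
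\end{lem}

\begin{proof}
For $x\in A$, define
\[
z=(1-f_3(b))\,x\,f_1(b),\qquad k=f_3(b)\,x\,f_3(b),\qquad t=x-k-(z-z^*).
\]
Then $z\in E[f_2(b)]$. If $by=y$, then $zy+ky=xy$ and $z^*y=0$, so that $ty=0$. If $x$ is skew-adjoint, so are $k$ and $t$.

The map $\Phi(x)=\log\big(\rho(z)\exp(k)\exp(t)\big)$ is real analytic near $0$, with $\Phi(0)=0$ and $d\Phi(0)=\mathrm{Id}$. The real-linear maps sending $x$ to $z$, $k$ and $t$ have norm at most~$4$. Hence $\|d\Phi-\mathrm{Id}\|\leq1/2$ on a ball of universal radius. By the contraction principle, the image of $\Phi$ contains a ball of universal radius around $0$. The same argument applies to the restriction of $\Phi$ to $\fu(A)$.
\end{proof}

The chain condition enters through the next lemma.

\begin{lem}\label{lem:H}
Let $H<G$ have countable index and let $(p_m)$ be a sequence of pairwise orthogonal cut-offs. There is $n$ such that, with $B=A[p_n]$, the group $H$ contains
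\begin{enumerate}[(i)]
\item the commutator subgroup of $\U_0(B)$;
\item the set $\rho(E[e])$, for every cut-off $e\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega$ be the trivial coset in $G/H$. Put $B_m=A[p_m]$, so that $B_mB_{m'}=0$ for $m\neq m'$. For an infinite set $S\se\NN$, let $B_S$ be the closed span of the $B_m$ with $m\in S$. For a finite set $F\se\NN$, let
\[
C_F=\{x\in A: xB_m=B_mx=0\ \text{for all}\ m\in F\}.
\]
These are closed self-adjoint subalgebras. We apply \Cref{prop:chain} three times. Choose $S$ such that $\fu(B_S)$ has minimal orbit among all infinite sets. Choose $F_1$ such that $\fu(C_{F_1})$ has minimal orbit among all finite sets. Choose $F_2$ such that $\fu(C_{F_2})$ has minimal orbit among the finite sets disjoint from $F_1$. Now fix any $n\in S\setminus(F_1\cup F_2)$.

\smallskip
(i) Take disjoint infinite subsets $S_1,S_2$ of $S\setminus\{n\}$, and let $u,v\in\U_0(B_n)$. By the choice of $S$, there are $u'\in\U_0(B_{S_1})$ and $v'\in\U_0(B_{S_2})$ with $u\omega=u'\omega$ and $v\omega=v'\omega$. The groups $\U_0(B_n)$, $\U_0(B_{S_1})$ and $\U_0(B_{S_2})$ commute with each other. Therefore
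\[
uv\omega=v'u\omega=v'u'\omega=u'v'\omega=u'v\omega=vu\omega,
\]
which proves~(i).

\smallskip
(ii) Write $E=E[e]$. By \Cref{lem:dense}, there is $0<\theta<\pi$ with $\sigma=\exp(i\theta e)\in H$. Put $\lambda=\exp(-i\theta)\neq1$, so that $\sigma\rho(z)\sigma\inv=\rho(\lambda z)$ for $z\in E$. For $j=1,2$, the element $\sigma$ centralises $\U_0(C_{F_j\cup\{n\}})$, and this group has the same orbit as $\U_0(C_{F_j})$. Hence \Cref{lem:conj} gives
\begin{equation}\label{eq:conj}
g\sigma g\inv\in H\qquad\text{for all } g\in\U_0(C_{F_1})\cup\U_0(C_{F_2}).
\end{equation}

Let $p=\sum_{m\in F_1}p_m$. It acts as a unit on $B_m$ for $m\in F_1$, and it annihilates all other $B_m$. Given $z\in E$, put $z_1=(1-p)z$ and $z_2=pz$. Since $ep=0$, both are in $E$. Since moreover $zB_m=zeB_m=0$ for $m\neq n$, we have $z_j\in C_{F_j}$. By~\eqref{eq:conj}, the group $H$ contains
\begin{align*}
\rho(z_j)\rho(-\lambda z_j)&=\big(\rho(z_j)\,\sigma\,\rho(z_j)\inv\big)\,\sigma\inv,\\
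\rho(-\lambda z_j)\rho(z_j)&=\sigma\,\big(\rho(z_j)\inv\,\sigma\,\rho(z_j)\big)\inv.
\end{align*}
It therefore contains the palindrome
\[
g(z)=\rho(z_1)\rho(-\lambda z_1)\rho(z_2)\rho(-\lambda z_2)\,\rho(-\lambda z_2)\rho(z_2)\rho(-\lambda z_1)\rho(z_1).
\]

We claim that $g(z)\in\rho(E)$ when $z$ is small. Conjugation by $s=\exp(i\pi e)$ acts as $-1$ on $E$ and on $E^*$. It thus inverts each factor of $g(z)$, and hence inverts $g(z)$. So $\log g(z)$ is an element of the closed algebra generated by $E\cup E^*$ on which $\Ad s$ acts as $-1$. We have $EE=0$ and $EE^*E\se E$, so every word of odd length in $E\cup E^*$ lies in $E\cup E^*$. The words of even length are fixed by $\Ad s$. Furthermore $E+E^*$ is closed, because $(w+w'^*)e=w$ for $w,w'\in E$. It follows that $\log g(z)\in E+E^*$. Being skew-adjoint, it equals $\Psi(z)-\Psi(z)^*$, where $\Psi(z)=(\log g(z))\,e\in E$. This proves the claim.

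The map $\Psi$ is real analytic near $0\in E$, with $\Psi(0)=0$ and $d\Psi(0)=2(1-\lambda)\,\mathrm{Id}$. Its image therefore contains a neighbourhood of $0$ in $E$. Thus $H$ contains $\rho(w)$ for all small $w\in E$, and hence for all $w\in E$ by taking powers.
\end{proof}

\begin{proof}[Proof of \Cref{prop:local}]
Apply \Cref{lem:H} to $p_m=f_5(q_m)$, obtaining $n$ and $B=A[p_n]$. Put
\[
b=f_4(q_n)\in B,\qquad D=A[b]\se B,\qquad c=f_3(q_n)\in D.
\]

We first show that $N$ contains the commutator subgroup of $\U_0(D)$, as well as $\rho(E[e])$ for every cut-off $e\in D$. Let $g\in G$. By \Cref{lem:dense}, we have $g=h\alpha$ with $h\in H$ and $\|\alpha-1\|<\delta$. Apply \Cref{lem:factor} to $b$ and $\alpha$. Since $f_2(b)\in B$, the factor $\rho(z)$ lies in $H$. Thus $g=h'u$ with $h'\in H$ and $u=\exp(k)\exp(t)$. Here $k\in\fu(B)$, while the skew-adjoint element $t$ annihilates $D$ on both sides. Hence $uDu\inv\se B$.

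It follows that conjugation by $u$ sends the commutator subgroup of $\U_0(D)$ into that of $\U_0(B)$. It also sends $\rho(E[e])$ to $\rho(E[ueu\inv])$, where $ueu\inv\in B$. Both images lie in $H$ by \Cref{lem:H}, and they remain in $H$ after conjugation by $h'$. Since $g$ was arbitrary, the assertion follows.

Now apply \Cref{lem:factor} to the cut-off $c$. It shows that $G$ is generated by three kinds of elements:
\[
\rho(z)\ \text{with}\ z\in E[f_2(c)],\qquad \exp(k)\ \text{with}\ k\in\fu(D),\qquad \exp(t),
\]
where $t$ is skew-adjoint and annihilates $A[c]$. Those of the first kind lie in $N$. Those of the second kind commute with $\U_0(A[c])$ modulo $N$, because $A[c]\se D$. Those of the third kind commute with $\U_0(A[c])$. Thus $\U_0(A[c])$ is central modulo $N$.
\end{proof}

For the second proposition we have to add elements of $Y$ without leaving $Z$. The Cayley transform allows this.

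\begin{proof}[Proof of \Cref{prop:ideal}]
The set $\mathscr B$ is stable under conjugation by $G$ and under $b\mapsto f_j(b)$. In particular $GY=Y$, and clearly $YA\se Y$.

Let $b\in\mathscr B$ and $by=y$. If $\|\alpha-1\|<\delta$, then \Cref{lem:factor} gives $\alpha y=\rho(z)\exp(k)y$ with $k\in f_3(b)Af_3(b)$. The element $\exp(k)y$ is fixed by left multiplication by $f_4(b)$, so that $\alpha y\in Y$. Since $\delta$ does not depend on $y$, we conclude that
\begin{equation}\label{eq:GL}
\GL_0(A)\,Y=Y,
\end{equation}
where $\GL_0(A)$ is the neutral component of the group of invertibles. This group spans $A$, so $J$ is a two-sided ideal.

With $y$ and $b$ as above, $d=f_1(b)$ belongs to $Y$ and satisfies $dy=y$. Hence $y^*=y^*d\in J$, and $J$ is self-adjoint. For small $\epsilon>0$, the elements $w_\pm=(1\pm\epsilon y^*)d=d\pm\epsilon y^*$ lie in $Y$ by~\eqref{eq:GL}, and
\[
w_+w_+^*-w_-w_-^*=2\epsilon(y+y^*).
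\]
Therefore every self-adjoint element of $J$ is a finite sum of self-adjoint elements of $Y$. After subdividing, we may assume that each summand has norm less than~$1$.

\smallskip
For self-adjoint $x$, consider the unitary $\kappa(x)=2(1-ix)\inv-1\in G$. Let $y\in Y$ be self-adjoint with $\|y\|<1$, and put $u=\kappa(x+y)\kappa(x)\inv$. The resolvent identity gives
\[
u-1=2i\,(1-ix-iy)\inv\,y\,(1-ix)\inv\,\kappa(x)\inv.
\]
Hence $\|u-1\|<2$, and $u-1\in Y$ by~\eqref{eq:GL}. Choose $b\in\mathscr B$ with $b(u-1)=u-1$. Since $u^*-1=-(u-1)u^*$, we also have $(u-1)b=u-1$. Thus $u-1\in bAb$, so that $\log u\in\fu(\ol{bAb})$ and $u\in Z$.

Starting from $\kappa(0)=1$ and adding one summand at a time, we find that $\kappa(x)\in Z$ for every self-adjoint $x\in J$. If such an $x$ has norm less than $\pi$, then $\tan(x/2)\in xA\se J$ and $\exp(ix)=\kappa(\tan(x/2))\in Z$. These elements generate $\U_0(J)$.
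\end{proof}

\begin{proof}[Proof of \Cref{thm:csp}]
Let $H<G$ have countable index and core $N$, and let $Z$ be the pre-image of the center of $G/N$. Define $\mathscr B$, $Y$ and $J$ as in \Cref{prop:ideal}. Then $[G,\U_0(J)]\se N\se H$.

Suppose for a contradiction that the C*-algebra $A/\ol J$ is infinite-dimensional. It then has a self-adjoint element with infinite spectrum, see~\cite[Exercises~4.6.12--14]{KR83}. Lift this element to a self-adjoint $a\in A$. Choose continuous functions $\phi_m\colon\RR\to[0,1]$ with pairwise disjoint supports, each taking the value $1$ somewhere on that infinite spectrum. The cut-offs $q_m=\phi_m(a)$ are pairwise orthogonal, and $f_1(q_m)\notin\ol J$ for every $m$.

By \Cref{prop:local}, we have $\U_0(A[f_3(q_n)])\se Z$ for some $n$. Since $A[f_3(q_n)]$ contains $\ol{f_2(q_n)Af_2(q_n)}$, this implies $f_2(q_n)\in\mathscr B$. Hence $f_1(q_n)\in Y\se J$, a contradiction.
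\end{proof}

\section{Finite-dimensional representations and traces}

We can now solve Ulam's problem for all unital C*-algebras.

\begin{thm}\label{thm:general}
For a unital C*-algebra $A$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\U_0(A)$ is countably representable;
\item the group of invertible elements of $A$ is countably representable;
\item $|A|\leq\mathfrak c$, and $A$ has a sequence of finite-dimensional $*$-representations whose common kernel is commutative.
\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (ii) implies (i).

Assume (i). Since $\U_0(A)$ spans $A$, we have $|A|\leq\mathfrak c$. Let $(H_n)$ be subgroups of countable index with trivial intersection, and let $J_n$ be the ideals given by \Cref{thm:csp}. Each $\ol{J_n}$ is the kernel of a finite-dimensional $*$-representation. We show that $I=\bigcap_n\ol{J_n}$ is commutative.

Let $a\in I$ be a cut-off and $j\geq1$. Put $c=f_j(a)a$ and $b=f_{j+1}(a)\in I$, so that $bc=c$. Given $n$, choose $x\in J_n$ with $\|x-b\|<1$. Then $xc=(1+x-b)c$, and hence $c=(1+x-b)\inv xc\in J_n$. Thus every commutator of $\exp(itc)$ with an element of $\U_0(A)$ lies in all $H_n$, and is therefore trivial. It follows that $c$ is central. Letting $j\to\infty$, we see that $a$ is central. This proves~(iii).

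Assume (iii), and let $I$ be the common kernel. For $x,y\in I$ and $a\in A$ we have $(ax)y=y(ax)=(ya)x=x(ya)$. Since $I^2$ is dense in $I$, the ideal $I$ is central. Hence $x(aa'-a'a)=(xa)a'-a'(xa)=0$ for all $x\in I$ and $a,a'\in A$. If $A_1$ denotes the closed ideal generated by the commutators, it follows that $I\cap A_1=0$. We thus obtain an embedding
\begin{equation}\label{eq:embed}
A\hookrightarrow A/A_1\times\prod_n M_{d_n}(\CC).
\end{equation}
The group of invertibles of the right hand side is the product of an abelian group of cardinality at most $\mathfrak c$ with countably many linear groups. It is countably representable by the facts recalled in Section~\ref{sec:prelim}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:rfd}]
The unitary group lies between the two groups of \Cref{thm:general}. If~(iii) holds, then $A$ is residually finite-dimensional by~\eqref{eq:embed}, because characters separate the points of $A/A_1$.

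Conversely, if $A$ is residually finite-dimensional, then $\|a\|=\sup_\pi\|\pi(a)\|$, where $\pi$ ranges over the finite-dimensional $*$-representations. When $A$ is separable, countably many $\pi$ suffice for all $a$, and~(iii) follows.
\end{proof}

\begin{proof}[Proof of \Cref{cor:trace}]
(i) The ideal $J$ of \Cref{thm:csp} must be dense, hence equal to $A$ since $A$ is unital. Thus every point stabiliser contains the commutator subgroup.

(ii) An algebra without tracial states satisfies the hypothesis of~(i), so it suffices to check that $\U_0(A)$ is perfect. We follow an argument of Pop~\cite{Pop02}. By~\cite[Lemma~2.1]{Haa14}, there are $a_1,\ldots,a_m\in A$ with $\sum a_i^*a_i=1$ and $\|\sum a_ia_i^*\|<1$. The positive map $Ty=\sum a_iya_i^*$ then has norm less than $1$. For $x\in A$ and $y=(1-T)\inv x$, we have
\[
x=\sum_i\big(a_i^*(a_iy)-(a_iy)a_i^*\big).
\]
Write the $a_i^*$ as linear combinations of elements $u_j\in\U_0(A)$, and use the identity $uw-wu=(\Ad u-1)(wu)$. Taking skew-adjoint parts, we obtain finitely many bounded operators $L_j$ on $\fu(A)$ with $\sum_j(1-\Ad u_j)L_j=\mathrm{Id}$. The map $x\mapsto\prod_j[\exp(L_jx),u_j]$ has differential $\mathrm{Id}$ at $0$. Therefore $\U_0(A)$ is perfect.

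Conversely, let $\tau$ be a tracial state on a separable $A$. The de~la~Harpe--Skandalis determinant~\cite{HS84} is a homomorphism $\U_0(A)\to\RR/\tau(K_0(A))$ sending $\exp(2\pi ix)$ to the class of $\tau(x)$. It is onto, and $K_0(A)$ is countable. Thus $\U_0(A)$ has a non-trivial countably representable quotient.
\end{proof}

\section{Current groups and their covers}

Let $X$, $\fl$ be as in \Cref{thm:current}, and let $G$ be a connected Banach--Lie group with Lie algebra $C(X,\fl)$. For an open set $V\se X$, write $C_0(V,\fl)$ for the ideal of functions vanishing outside $V$, and $G_V$ for the subgroup generated by its exponentials.

Let $L$ be the connected adjoint group of $\fl$. The adjoint representation of $G$ defines a homomorphism $\pi\colon G\to C(X,L)$, which is a covering of the neutral component. Let $\Lambda=\ker\pi$. For a finite set $F\se X$, the group $G_{X\setminus F}$ is the neutral component of the kernel of the evaluation $G\to L^F$. Hence $G/G_{X\setminus F}$ is a connected finite-dimensional Lie group covering $L^F$.

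\begin{prop}\label{prop:current}
Every subgroup $H<G$ of countable index contains $\Lambda\cap G_{X\setminus F}$ for some finite set $F\se X$.
\end{prop}

\begin{proof}
Let $F$ be the set of points of $X$ having no open neighbourhood $V$ with $G_V\se H$. Suppose that $F$ is infinite. Choose points $\xi_m\in F$ with pairwise disjoint open neighbourhoods $V_m$, and put $W_n=\bigcup_{m\geq n}V_m$. By \Cref{prop:chain}, there is $n$ such that $G_{W_n}$ and $G_{W_{n+1}}$ have the same orbit at the trivial coset of $G/H$. Since $G_{V_n}$ centralises $G_{W_{n+1}}$, \Cref{lem:conj} shows that $[g,\sigma]\in H$ for all $g\in G_{V_n}$ and $\sigma\in H\cap G_{V_n}$.

Choose a real continuous function $f$ vanishing outside $V_n$ and equal to $1$ on an open neighbourhood $V$ of $\xi_n$. Let $y_1,\ldots,y_d$ be a basis of $\fl$. By \Cref{lem:dense}, there are arbitrarily small $\theta_j\neq0$ with $\sigma_j=\exp(\theta_jfy_j)\in H$. Since $\fl=\sum_j[y_j,\fl]$, we can choose them so small that the linear map
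\[
\fl^d\longrightarrow\fl,\qquad (x_j)\longmapsto\sum_j\big(1-\exp(\theta_j\ad y_j)\big)x_j
\]
is onto. Applied pointwise, this is the differential at $0$ of the map
\[
C_0(V,\fl)^d\longrightarrow G_V,\qquad (x_j)\longmapsto\prod_j[\exp x_j,\sigma_j],
\]
whose values lie in $H$. Hence $G_V\se H$, contradicting $\xi_n\in F$. Thus $F$ is finite.

\smallskip
Next, let $V$ be any open set whose closure misses $F$. Cover $\ol V$ by finitely many open sets $O_i$ with $G_{O_i}\se H$, and take a subordinate partition of unity $(\phi_i)$ on $\ol V$. The map $x\mapsto\prod_i\exp(\phi_ix)$ from $C_0(V,\fl)$ to $G_V$ has values in $H$, and its differential at $0$ is the identity. Hence $G_V\se H$.

\smallskip
Finally, let $g\in\Lambda\cap G_{X\setminus F}$ and join $1$ to $g$ by a path in $G_{X\setminus F}$. Its image under $\pi$ is a loop $\ell\colon[0,1]\times X\to L$ which is trivial on $[0,1]\times F$. Choose a map $r\colon L\to L$ that collapses a neighbourhood of $1$ to $1$ and is homotopic to the identity relative to $1$. Then $r\circ\ell$ is homotopic to $\ell$ as a based loop in $C(X,L)$, so its lift to $G$ also ends at $g$. By compactness, $r\circ\ell$ is trivial outside $[0,1]\times V$ for some open set $V$ whose closure misses $F$. Cutting this loop into small steps, we see that its lift stays in $G_V$. Thus $g\in G_V\se H$.
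\end{proof}

\begin{proof}[Proof of \Cref{thm:current}]
Suppose that $g\in G$ is killed by every continuous homomorphism to a finite-dimensional Lie group. Then $g$ belongs to $\Lambda$ and to every $G_{X\setminus F}$ with $F$ finite. By \Cref{prop:current}, it lies in every subgroup of countable index. If $G$ is countably representable, it follows that $g=1$.

Conversely, suppose that these homomorphisms separate points. Since $G$ is second countable, countably many of them already do so, and we can take their targets connected. Each target is countably representable by~\cite[Theorem~A]{MT26}, and hence so is $G$.
\end{proof}

\begin{proof}[Proof of \Cref{cor:cover}]
Evaluation on a countable dense set embeds $C(\mathbf S^2,\SU_2)$ into $\SU_2^{\NN}$, which is countably representable. The group $C(\mathbf S^2,\SU_2)$ is connected because $\pi_2(\SU_2)=0$, and its fundamental group is $\pi_3(\SU_2)\cong\ZZ$. It therefore has a unique connected double cover $G$. Let $g\neq1$ be in the kernel of this covering; then $g\in\Lambda$.

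For every finite $F\se\mathbf S^2$, the group $G/G_{\mathbf S^2\setminus F}$ is a connected cover of the simply connected group $\SU_2^F$, hence equal to it. Thus $g\in G_{\mathbf S^2\setminus F}$. By \Cref{prop:current}, $g$ acts trivially on every countable $G$-set.
\end{proof}

The problem stated in the introduction remains open for general Banach--Lie groups. Our arguments need infinitely many commuting pieces, which are supplied by the functional calculus in one case and by disjoint supports in the other. We do not know, for instance, whether a simple unital complex Banach algebra of infinite dimension can have a countably representable group of invertibles.

\end{document}
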